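# A short proof of the exact formulas and scaling limits for the generalized TASEP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derbyshev and Povolotsky found the multipoint distributions of the TASEP with generalized update for step and alternating initial data, and their limits in the KPZ and jamming regimes. We prove all three theorems directly from the update rule. The exact formulas come from a small moment computation and Sylvester's determinant identity. The KPZ limits come from one inequality on circles, which is just the concavity of the logarithm. No Green function, Eynard–Mehta theorem or steepest-descent contour is needed.

## 1. Introduction

### 1.1 The model and the theorems

Fix $0<p<1$ and $0\le\mu<1$. Put $q=1-p$ and $\nu=(\mu-p)/q<1$, so that $\mu=p+q\nu$ and $\mu-\nu=p(1-\nu)$.

Particles occupy integer sites $X_n(t)>X_{n+1}(t)$. At each time step, the maximal clusters of adjacent particles are updated independently. The first particle of a cluster jumps one site to the right with probability $p$. Each later particle jumps with probability $\mu$ if its predecessor jumped, and stays otherwise.

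*Step* data means $X_n(0)=-n$ for $n\ge1$. *Alternating* data means $X_n(0)=-2n$ for $n\in\mathbb Z$. We use the weakly decreasing coordinates $z_n=X_n+n$, in which a cluster is the set of particles at one site.

Let
$$\sigma(w)=\frac{1-w}{1-\nu w},\qquad \rho(w)=q+pw,\qquad F_{n,x}(w)=\sigma(w)^n\rho(w)^tw^{-x}.$$
Then $\sigma(\sigma(v))=v$ and $\rho(\sigma(v))=(1-\mu v)/(1-\nu v)$. Write $\langle E\rangle$ for the constant term of the Laurent series of $E$ at $0$. Set
$$\psi(n,x)=\langle F_{n,x}\rangle,\qquad \varphi(n,x)=\langle 1/(F_{n,x}\circ\sigma)\rangle .$$
Note that $\psi(n,x)=0$ for $x<0$ and $\varphi(n,x)=0$ for $n<0$. Define three kernels in the variables $(n,x;n',x')$:
$$Q=\mathbf 1_{n<n'}\Big\langle\frac{F_{n,x}}{F_{n',x'}}\Big\rangle,\qquad
A^{\rm step}=\sum_{k\ge1}\psi(n-k,x)\,\varphi(n'-k,x'),\qquad
A^{\rm alt}=\Big\langle\frac{F_{n,x}}{F_{n',x'}\circ\sigma}\Big\rangle. \tag{1}$$
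As in [DP], $\det(1-K)$ always denotes the Fredholm series.

**Theorem 1 (exact formulas).** *Let $n_1<\dots<n_m$, $a_i\in\mathbb Z$ and $\Omega=\{(n_i,x):x<a_i\}$. With $A=A^{\rm step}$ for step data and $A=A^{\rm alt}$ for alternating data,*
$$\mathbb P\big(z_{n_i}(t)\ge a_i,\ 1\le i\le m\big)=\det(1+Q-A)_\Omega .$$

These are the kernels of [DP] in the coordinates $z$. For $A^{\rm alt}$ this is immediate. In $Q$ and $\psi$, substitute $w=\sigma(u)$, so that $dw/w=(\nu-1)\,du/((1-u)(1-\nu u))$. This turns $Q$ into their $\phi^*$. Summing the geometric series in $k$ then gives their step kernel
$$A^{\rm step}=\oint_{\Gamma_1}\frac{du}{2\pi i}\oint_{\Gamma_0}\frac{dv}{2\pi i}\,
\frac{F_{n,x}(\sigma(u))}{F_{n',x'}(\sigma(v))}\,\frac{1-\nu}{(1-u)(1-\nu u)(v-u)}, \tag{2}$$
where $\Gamma_0$ and $\Gamma_1$ are small positive loops around $0$ and $1$.

Say that a process $\mathcal X$ *has kernel* $K$ if $\mathbb P(\mathcal X(r_i)<a_i,\ 1\le i\le m)=\det(1-K)$ on $\bigcup_i\{r_i\}\times[a_i,\infty)$. With $d=u'-u$, the Airy processes $\mathcal A_2$ [PS] and $\mathcal A_1$ [Sa] have kernels
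$$K_2(u,s;u',s')=\Big(\int_0^\infty-\ \mathbf 1_{d>0}\int_{\mathbb R}\Big)e^{dy}\mathrm{Ai}(s+y)\mathrm{Ai}(s'+y)\,\mathrm dy,$$
$$K_1(u,s;u',s')=\mathrm{Ai}(s+s'+d^2)\,e^{2d^3/3+d(s+s')}-\mathbf 1_{d>0}\frac{e^{-(s-s')^2/(4d)}}{\sqrt{4\pi d}} .$$

For $v\in(0,1)$ (called $z_c$ in [DP]) put
$$\theta=\frac{(\mu-\nu)(1-\mu)v^2}{(1-\mu v)^2(1-\nu v^2)},\qquad
\xi=\frac{p(1-v)^2(1-\mu\nu v^2)}{(1-\mu v)^2(1-\nu v^2)},\qquad
b^3=\frac{\theta\,(1-\mu\nu v^3)}{(1-v)(1-\nu v)(1-\mu v)} .$$
The constants of [DP] are then
$$\chi=\xi-\theta,\qquad \kappa_f=\frac{b(1-v)(1-\nu v)}{(1-\nu)v},\qquad \kappa_c=\frac{b^2(1-v)(1-\nu v)}{1-\nu v^2}.$$
The function $\theta(v)$ increases from $0$ to $p/(1-\mu)$, so $\chi$ is also a function of $\theta$. The arrow $\Rightarrow$ denotes convergence of finite-dimensional distributions.

**Theorem 2 (KPZ regime).** *Fix $p,\mu$ and let $t\to\infty$.*

*(i) For step data, fix $v\in(0,1)$. Let $\theta_u=\theta+2\kappa_cut^{-1/3}$ and $n=t\theta_u+O(1)$. Then*
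$$\frac{t\chi(\theta_u)-X_n(t)}{\kappa_ft^{1/3}}\Rightarrow\mathcal A_2(u).$$

*(ii) For alternating data, take $v=1/(1+\sqrt{1-\nu})$ and $\gamma=p(1-v)/(1-\mu v)$, which is $2j_\infty(1/2)$ in [DP]. Let $n=n_0(t)+2\kappa_c(2t)^{2/3}u+O(1)$, with $n_0(t)$ arbitrary. Then*
$$\frac{t\gamma-X_n(t)-2n}{\kappa_f(2t)^{1/3}}\Rightarrow\mathcal A_1(u).$$

For the jamming regime, put
$$B_r(s)=\mathbf 1_{s>0}\oint e^{r/\zeta+s\zeta}\frac{d\zeta}{2\pi i}=\mathbf 1_{s>0}\sqrt{r/s}\;I_1(2\sqrt{rs}).$$
Let $\delta_0$ be the Dirac function, $d=r'-r$ and $\kappa>1$. Vertical lines are oriented upwards. Define two kernels in $(r,s;r',s')$:
$$J=\int_{\Re\zeta=-\kappa}\frac{d\zeta}{2\pi i}\oint_{|\zeta'|=1}\frac{d\zeta'}{2\pi i}\,
\frac{e^{\zeta^2/2+s\zeta+r/\zeta}}{e^{\zeta'^2/2+s'\zeta'+r'/\zeta'}}\,\frac{\zeta}{\zeta'(\zeta-\zeta')}-\mathbf 1_{d>0}(\delta_0+B_d)(s'-s),$$
$$J^\tau=\tau\int_{\Re\zeta=-\kappa}\frac{d\zeta}{2\pi i}\,e^{\tau^2(\zeta^2-\zeta^{-2})/2+\tau(s\zeta-s'/\zeta-(r'-r)(\zeta+1/\zeta))}-\mathbf 1_{d>0}(\delta_0+B_{\tau^2d})(s'-s+d).$$
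In a Fredholm series, each $\delta_0$ is integrated out. (In [DP] the prefactor $(2\pi i)^{-2}$ of $J$ is printed as $+1/(4\pi^2)$. This is a misprint: at $r=r'=0$ the kernel must be the Gaussian density, as stated there.)

**Theorem 3 (jamming regime).** *The kernels $J$ and $J^\tau$ define processes $\mathcal X$ on $[0,\infty)$ and $\mathcal X^\tau$ on $\mathbb R$. Fix $p$ and $0<\beta<1$. Let $t\to\infty$ and $\lambda=1/(1-\nu)\to\infty$, with $\tau=\lambda^{\beta-1}\sqrt{tpq}$ fixed.*

*(i) For step data and $n=\max(1,\lfloor r\lambda^\beta\rfloor)$, $r\ge0$,*
$$\frac{pt-X_n(t)-n}{\sqrt{tpq}}\Rightarrow\mathcal X(\tau r).$$

*(ii) For alternating data, $\beta=1/2$ and $n=\lfloor r\sqrt\lambda\rfloor$, $r\in\mathbb R$,*
$$\frac{pt-X_n(t)-2n}{\sqrt{tpq}}\Rightarrow\mathcal X^\tau(r/\tau).$$

### 1.2 Earlier proofs

Theorems 1–3 are the three main theorems of Derbyshev and Povolotsky [DP]. Their proof imports the Bethe-ansatz Green function of [DPPP], lifts it to a signed measure on triangular arrays, and applies the Eynard–Mehta theorem with an analytic continuation argument from [BFS]. For the KPZ limits they follow the roots of a cubic and a quartic equation, determine the steepest-descent contours, and estimate the kernels separately in several ranges. They control the Dirac terms by counting minors with Stirling numbers.

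Knizel, Petrov and Saenz [KPS] earlier obtained exact formulas and KPZ asymptotics for step data, through a stochastic vertex model and Schur processes. Matetski and Remenik [MR] extended the exact formulas to general initial data. They also use determinantal measures and biorthogonalization, and they leave scaling limits aside. Vető [Ve] obtained a one-point kernel of the same form as $J$ in a first passage model, by steepest descent.

Two shorter routes to exact formulas are known for continuous-time TASEP. Nica, Quastel and Remenik [NQR] verify the backward equation for the Fredholm determinant, and note that their argument does not work in discrete time. Liu and Tripathi [LT] sum Schütz's formula [Sc] and convert the result using a contour-integral identity.

### 1.3 What is new

The theorems are known. The contribution is the proof, which rests on three points.

1. **Exact formulas (Section 2).** The dynamics acts freely on a family of determinants, because of the identity $\mathbb E[\nu_1\cdots\nu_j]=\mu^j$ below. The indicator of the event in Theorem 1 belongs to this family, and its expectation is the Fredholm determinant. All sums are finite.
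2. **KPZ limits (Section 4).** A non-asymptotic Gaussian bound on circles gives both the convergence and the tail bounds, for every kernel and both initial conditions.
3. **Dirac terms (Section 3).** They come from a nilpotent matrix, so Cauchy's estimate controls the Fredholm series. The jamming limits are then dominated convergence.

Several ingredients have known sources. The determinants are of Schütz type [Sc, DPPP], and we use them through the backward equation, as in [NQR]. Lemma 4 does the job of the many-body reduction in [DPPP, Po]. The biorthogonal polynomials go back to [Sa, BFPS], and for this model to [DP]. Passing through a finite determinant is also the strategy of [LT]. Level-dependent conjugation is from [BFP].

We assume no result from these papers. Besides textbook analysis and linear algebra, we use only the classical formulas
$$\mathrm{Ai}(s)=\int_{\Re\zeta=\kappa>0}e^{\zeta^3/3-s\zeta}\frac{d\zeta}{2\pi i},\qquad \int_{\mathbb R}e^{y\zeta}\mathrm{Ai}(y)\,dy=e^{\zeta^3/3}\quad(\Re\zeta>0). \tag{3}$$
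We do not treat the further degenerations of $\mathcal X$ and $\mathcal X^\tau$ that are sketched in [DP].

## 2. Proof of Theorem 1

Let $\mathcal E_0$ be the space of functions on $\mathbb Z$ that vanish near $+\infty$, and let $\mathcal E=\mathcal E_0\oplus\{\text{polynomials}\}$. Let $Tf(x)=f(x+1)$.

Every power series $g$ acts on $\mathcal E_0$ by finite sums, and $(g(T)\mathbf 1_{\{x\}})(y)=\langle g(w)w^{y-x}\rangle$. In particular:

> if $c$ vanishes on $[a,\infty)$, then so does $g(T)c$.

Since $\nu\ne1$, the operator $1-\nu T$ is also invertible on polynomials. So
$$U=\sigma(T),\qquad R=\rho(T)$$
are commuting operators on $\mathcal E$. The operator $U$ kills constants and is invertible on $\mathcal E_0$.

Consider first $N$ particles, started from $y_1\ge\dots\ge y_N$ in the coordinates $z$. For $f=(f_1,\dots,f_N)\in\mathcal E^N$ put
$$D_f(z)=\det\big[(U^{N-k}f_l)(z_k)\big]_{k,l=1}^N .$$

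**Lemma 4.** $\mathbb E\,D_f(z(t))=D_{R^tf}(y)$.

*Proof.* By the Markov property it suffices to take $t=1$. With $S=(1-\nu T)/(1-\nu)$ we have
$$T=(1-U)S,\qquad 1=(1-\nu U)S,\qquad R=(1-\mu U)S. \tag{4}$$
The determinant is the wedge product of its rows, and clusters move independently. So it suffices to treat one cluster, say particles $k+1,\dots,k+h$ at site $x$.

Put $e_j=(U^{N-k-j}Sf)(x)\in\mathbb C^N$ for $0\le j\le h$. Let $\nu_j=1$ if the $j$th particle of the cluster jumps, and $\nu_j=\nu$ otherwise. By (4), its row in $D_f(z(1))$ is $e_j-\nu_je_{j-1}$, and its row in $D_{Rf}(y)$ is $e_j-\mu e_{j-1}$. For any numbers $\nu_j$,
$$\bigwedge_{j=1}^h(e_j-\nu_je_{j-1})=\sum_{j=0}^h(-1)^j\,\nu_1\cdots\nu_j\;e_0\wedge\dots\wedge\widehat{e_j}\wedge\dots\wedge e_h ,$$
where the hat marks an omitted factor. So we only need $\mathbb E[\nu_1\cdots\nu_j]=\mu^j$.

If the $j$th particle jumps, so do all earlier ones. Hence
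$$\nu_1\cdots\nu_j=\nu\cdot\nu_1\cdots\nu_{j-1}+(1-\nu)\mathbf 1\{j\text{th particle jumps}\}.$$
By induction, the expectation is $\nu\mu^{j-1}+(1-\nu)p\mu^{j-1}=\mu^j$. ∎

**Proposition 5.** *Let $\Phi_1,\dots,\Phi_N$ be polynomials such that*
$$U^{N-l}\Phi_l=1,\qquad (U^{N-k}R^t\Phi_l)(y_k)=\mathbf 1_{k=l}. \tag{5}$$
*Let $a_n\in\mathbb Z\cup\{-\infty\}$ and $\Omega=\{(n,x):1\le n\le N,\ x<a_n\}$. Then*
$$\mathbb P(z_n(t)\ge a_n\text{ for all }n)=\det(1+Q-\Psi\Phi)_\Omega,$$
*where $\Psi_{(n,x),k}=\psi(n-k,x-y_k)$ and $\Phi_{l,(n,x)}=(U^{N-n}\Phi_l)(x)$.*

*Proof.* In operator form,
$$\Psi_{(n,x),k}=(U^{n-k}R^t\mathbf 1_{\{x\}})(y_k),\qquad Q(n,x;n',x')=\mathbf 1_{n<n'}(U^{n-n'}\mathbf 1_{\{x\}})(x').$$
Suppose a principal minor of $\Psi\Phi-Q$ contains points with $x<y_N$. The row of such a point with largest $n$ is zero. So we may restrict $\Omega$ to the finite set where $x\ge y_N$.

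For each $l$, define functions $c_n\in\mathcal E_0$ and $h_n\in\mathcal E$ recursively by
$$c_n=\mathbf 1_{x<a_n}\Big(U^{N-n}\Phi_l-\sum_{j<n}U^{j-n}c_j\Big),\qquad h_n=U^{N-n}\Phi_l-\sum_{j\le n}U^{j-n}c_j .$$
Put $f_l=h_N$ and $C_{l,(n,x)}=c_n(x)$. The recursion says that $C(1+Q)=\Phi$. By (5),
$$(U^{N-k}R^tf_l)(y_k)=(1-C\Psi)_{lk}.$$
The matrix $1+Q$ is unitriangular. Sylvester's identity and Lemma 4 therefore give
$$\det(1+Q-\Psi\Phi)=\det(1-C\Psi)=D_{R^tf}(y)=\mathbb E\,D_f(z(t)).$$

It remains to show that $D_f(z)=\mathbf 1\{z_n\ge a_n\text{ for all }n\}$ when $z_1\ge\dots\ge z_N$. We have
$$U^{N-k}f_l=h_k-\sum_{j>k}U^{j-k}c_j .$$
If $z_j\ge a_j$ for all $j>k$, then $z_k\ge a_j$ for those $j$. The sum then vanishes at $z_k$, and the $(k,l)$ entry of the determinant is $h_k(z_k)$. There are two cases.

- Some $z_k<a_k$. Take the largest such $k$. Since $h_k$ vanishes on $x<a_k$, row $k$ is zero.
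- All $z_k\ge a_k$. For $k<l$ we have $U^{N-k}\Phi_l=0$, so $c_k=h_k=0$. It follows that $h_l=\mathbf 1_{x\ge a_l}$. The matrix is unitriangular. ∎

*Proof of Theorem 1.* Here $y_k=-dk$, with $d=0$ for step data and $d=1$ for alternating data.

Particles behind $N=n_m$ do not affect those ahead, so we delete them. For alternating data we also delete the particles with labels below $-M$, where $M\ge\max(-n_1,a_1,\dots,a_m)$. They start at sites $z>M$, so they never affect the motion at sites $z\le M$, and our event is unchanged. Proposition 5 applies to any finite interval of labels, since only differences of labels enter. Unobserved particles get the threshold $-\infty$.

The function $g(v)=v\sigma(v)^d=v+O(v^2)$ is a local coordinate at $0$. Put
$$\Phi_l(x)=\operatorname*{Res}_{v=0}\ v^{-N}\sigma(v)^x\rho(\sigma(v))^{-t}\,g^{l-1}\,dg .$$
This is a polynomial in $x$, because $\sigma(0)=1$. Under the residue, $T$ acts as multiplication by $\sigma(v)$. Hence $U$ acts as $v$, and $R$ as $\rho(\sigma(v))$. Therefore $U^{N-l}\Phi_l=1$ and
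$$(U^{N-k}R^t\Phi_l)(-dk)=\operatorname{Res}\,g^{l-k-1}dg=\mathbf 1_{k=l},$$
which is (5). Moreover
$$\Phi_{l,(n',x')}=\operatorname*{Res}_{v=0}\frac{g^{l-1}\,dg}{F_{n',x'}(\sigma(v))}. \tag{6}$$

For $d=0$, (6) equals $\varphi(n'-l,x')$. So $\Psi\Phi=A^{\rm step}$.

For $d=1$, (6) is the coefficient of $g^{-l}$ in the Laurent expansion of $1/(F_{n',x'}\circ\sigma)$ in the coordinate $g$. Also $\Psi_{(n,x),l}=\langle F_{n,x}\,g^{-l}\rangle$. Summing the products over $l\in\mathbb Z$ gives $A^{\rm alt}$. Only $-x\le l\le n'$ contribute, and on $\Omega$ all these labels were kept. So $\Psi\Phi=A^{\rm alt}$. ∎

## 3. Limits of Fredholm series

The following lemma serves for all four limits. Let $\varepsilon\to0$ along a sequence. Give the point $(i,x)\in\{1,\dots,m\}\times\mathbb Z$ the coordinate $s=\varepsilon(\ell_i-x)$, where the centres $\ell_i\in\mathbb R$ may depend on $\varepsilon$. Fix reals $a_i$, and let $\Omega$ be the set of points with $s\ge a_i$.

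**Lemma 6.** *Let $K=\varepsilon L_\varepsilon-\Delta$. Suppose that either $\Delta=0$, or all $\ell_i$ are equal and $\Delta(i,x;j,x')=\mathbf 1_{i<j}\mathbf 1_{x=x'}$. Assume:*

*(a) $L_\varepsilon(i,x;j,x')\to L(i,s;j,s')$ whenever the coordinates converge to $s,s'$, except possibly when $i<j$ and $s=s'$;*

*(b) $|L_\varepsilon(i,x;j,x')|\le Ce^{-(2i+1)s+(2j-1)s'}$ on $\Omega$.*

*Then the Fredholm series of $L$, respectively $L-\mathbf 1_{i<j}\delta_0(s'-s)$, converges on $\bigcup_i\{i\}\times[a_i,\infty)$, and $\det(1-K)_\Omega$ tends to its sum.*

*Proof.* Conjugate by $e^{2is}$. Then $|L_\varepsilon|\le Ce^{-s-s'}$, and the entries of $\Delta$ remain bounded.

Let $d_k$ be the $k$th term of the series for $K$. Expand the determinant over permutations, and split each factor into $\varepsilon L_\varepsilon$ and $-\Delta$. Since $\Delta$ raises the level $i$, every cycle in a nonzero product contains a factor $L_\varepsilon$. The factors $\Delta$ identify variables and leave one free variable for each factor $\varepsilon L_\varepsilon$.

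Each product thus gives an exponentially dominated Riemann sum. By (a), it converges to the corresponding integral with $\delta_0$ in place of $\Delta$. The exception in (a) is harmless: the two arguments of a factor $L_\varepsilon$ are identified only if it is the sole such factor in its cycle, and then $i\ge j$. So $d_k$ converges to the $k$th term of the limiting series.

It remains to bound $d_k$ summably and uniformly in $\varepsilon$. On any finite subset of $\Omega$, the matrix $1+y\Delta$ is unitriangular and $\Delta^m=0$. So
$$\det(1-yK)=\det\Big(1-y\varepsilon\sum_{l<m}(-y\Delta)^lL_\varepsilon\Big).$$
For $|y|=2$ the kernel on the right is $O(\varepsilon e^{-s-s'})$. By Hadamard's inequality, the determinant is bounded uniformly in $\varepsilon$ and in the subset. Cauchy's estimate bounds the coefficient of $y^k$ by $C'2^{-k}$. Exhausting $\Omega$ gives $|d_k|\le C'2^{-k}$. ∎

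## 4. Proof of Theorem 2

### 4.1 A Gaussian bound on circles

Call $E(w)$ *admissible* if it is a positive constant times an integer power of $w$ times one of the following, with integer exponents:

- **(I)** $(1-w)^n(1-\mu w)^{-n}(1-pw)^{-l}$, where $n,l\ge0$;
- **(II)** $(1-w)^x(1-\nu w)^{t-x}(1-\mu w)^{-t}\rho(w)^l$, where $0\le x\le t$ and $l\ge0$;
- **(III)** $(1-\nu w)^k(1-w)^{-k}$, where $k\ge0$.

An admissible function is holomorphic on $0<|w|<1$.

**Lemma 7.** *Let $E$ be admissible and $0<r<1$. If $V=(r\frac{d}{dr})^2\log E(r)\ge0$, then*
$$|E(re^{i\vartheta})|\le E(r)\exp\Big(-\Big(\frac{1-r}{1+r}\Big)^2V\,(1-\cos\vartheta)\Big).$$

*Proof.* Write $E=\text{const}\cdot w^c\prod(1-aw)^{c_a}$. Put
$$h=1-\cos\vartheta,\qquad \alpha_a=\frac{2ar}{(1-ar)^2},\qquad \Lambda(\alpha)=\log(1+\alpha h).$$
Since $|1-are^{i\vartheta}|^2=(1-ar)^2(1+\alpha_ah)$, we have
$$2\log\frac{|E(re^{i\vartheta})|}{E(r)}=\sum c_a\Lambda(\alpha_a),\qquad\text{while}\qquad -2V=\sum c_a\alpha_a .$$
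Also $\Lambda'(\alpha_1)\ge h/(1+2\alpha_1)=h(1-r)^2/(1+r)^2$. So it suffices to find $g\ge\Lambda'(\alpha_1)$ with
$$\sum c_a\Lambda(\alpha_a)\le g\sum c_a\alpha_a .$$
The function $\Lambda$ is concave, $\Lambda(0)=0$, and $\alpha_\mu,\alpha_p\in[0,\alpha_1]$.

(I) Use the chord, $g=\Lambda(\alpha_1)/\alpha_1$. Then $\Lambda(\alpha)\ge g\alpha$ for $\alpha=\alpha_\mu,\alpha_p$.

(II) Use the tangent at $\alpha_\mu$, $g=\Lambda'(\alpha_\mu)\le h$. Then $\Lambda(\alpha)-\Lambda(\alpha_\mu)\le g(\alpha-\alpha_\mu)$ for $\alpha=\alpha_1,\alpha_\nu$. The factor $\rho$ has $a=-p/q$ and $\alpha<0$, so $\Lambda(\alpha)\le h\alpha\le g\alpha$.

(III) Use the tangent at $\alpha_1$, $g=\Lambda'(\alpha_1)$. ∎

**Corollary 8.** *Let $E_t$ be admissible, $r\in(0,1)$ fixed and $\delta=\delta_t\to0^+$. Suppose $E_t(re^{-\delta\zeta})\to e^{H(\zeta)}$ locally uniformly, where $H$ is a real polynomial. If $\kappa\in\mathbb R$ and $H''(\kappa)>0$, then*
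$$\delta^{-1}\langle E_t\rangle\to\int_{\Re\zeta=\kappa}e^{H(\zeta)}\frac{d\zeta}{2\pi i}.$$
*Moreover, for all large $t$ and every Laurent series $G$ with nonnegative coefficients that converges on $0<|w|<1$,*
$$|\langle E_tG\rangle|\le C\delta\,G(re^{-\delta\kappa}), \tag{7}$$
*with $C$ independent of $t$ and $G$.*

*Proof.* Average over the circle of radius $re^{-\delta\kappa}$. At this radius $\delta^2V\to H''(\kappa)>0$. So Lemma 7 gives $|E_t(re^{-\delta(\kappa+iy)})|\le Ce^{-cy^2}$ for $|y|\le\pi/\delta$. The first claim follows by dominated convergence. For the second, $|G|$ is largest at the positive point of the circle. ∎

### 4.2 The Taylor expansion

In this subsection a prime denotes $v\,d/dv$. Put $W=\log\sigma(v)$ and $Y=\log\rho(\sigma(v))$, so that
$$\log F_{n,x}(\sigma(v))=n\log v-xW+tY .$$
Differentiation gives
$$W'=\frac{-(1-\nu)v}{(1-v)(1-\nu v)},\qquad \frac{W''}{W'}=\frac{1-\nu v^2}{(1-v)(1-\nu v)},$$
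$$Y'=\frac{-(\mu-\nu)v}{(1-\mu v)(1-\nu v)},\qquad \frac{Y''}{Y'}=\frac{1-\mu\nu v^2}{(1-\mu v)(1-\nu v)},\qquad \frac{\theta'}{\theta}=\frac{2(1-\mu\nu v^3)}{(1-\mu v)(1-\nu v^2)} .$$
Using $(1-\nu v^2)(1-\mu v)-(1-\mu\nu v^2)(1-v)=(1-\mu)v(1-\nu v)$, we get
$$\xi=Y''/W'',\qquad \theta=\xi W'-Y'. \tag{8}$$
Differentiating (8) and comparing with the definitions in Section 1 gives
$$\theta'=\xi'W',\qquad Y'''-\xi W'''=\xi'W''=2b^3,\qquad \kappa_f=b/|W'|,\qquad \kappa_c=\theta'/(2b). \tag{9}$$
Thus, with $\theta$ and $\xi$ frozen at a point, the first three derivatives of $\theta\log v-\xi W+Y$ at that point are $0,0,2b^3$. Since $\theta>0$, (8) also gives $0<\xi<Y'/W'=p(1-v)/(1-\mu v)<1$.

Now let $v_*$ be the point fixed in Theorem 2, and evaluate all constants there. Put
$$w_*=\sigma(v_*),\qquad \delta=\frac1{bt^{1/3}},\qquad \varepsilon=|W'|\delta=\frac1{\kappa_ft^{1/3}} .$$
Then $\sigma(v_*e^{\delta\zeta})=w_*e^{-\varepsilon(\zeta+o(1))}$. Define $v_u$ by $\theta(v_u)=\theta_u$. By (9), $v_u=v_*e^{\delta u+O(\delta^2)}$.

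**For the rest of Section 4, divide $F_{n,x}$ by $F_{n,x}(w_*)$.** This only conjugates the kernels (1).

Take $n=t\theta_u+O(1)$ and $x=t\xi(v_u)-(s+o(1))/\varepsilon$. Taylor expansion at $v_u$ shows that $\log F_{n,x}(\sigma(v_*e^{\delta\zeta}))$ equals $(\zeta-u)^3/3-s\zeta$, up to a constant and $o(1)$. Hence, locally uniformly,
$$F_{n,x}(w_*e^{-\varepsilon\zeta})\to e^{H_{u,s}(\zeta)},\qquad H_{u,s}(\zeta)=\frac{\zeta^3}3-u\zeta^2+(u^2-s)\zeta . \tag{10}$$
Lowering $n$ by $k$, with $\delta k\to y$, replaces $s$ by $s+y$ in (10). By (3), for $\kappa>u$,
$$\int_{\Re\zeta=\kappa}e^{H_{u,s}(\zeta)}\frac{d\zeta}{2\pi i}=e^{u^3/3-su}\mathrm{Ai}(s). \tag{11}$$

### 4.3 Step data

Fix $u_1<\dots<u_m$. We apply Lemma 6 with $\Delta=0$ and $\ell_i=t\xi(v_{u_i})$.

**The kernel $A^{\rm step}$.** The function $1/(F_{n,x}\circ\sigma)$ is admissible of type (II), with $l=0$. At $v_*e^{-\delta\zeta}$ it tends to $e^{-H_{u,s}(-\zeta)}=e^{H_{-u,s}(\zeta)}$.

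For $\psi$, substitute $w=q\omega/(1-p\omega)$. Then
$$\sigma(w)=\frac{1-\omega}{1-\mu\omega},\qquad \rho(w)=\frac q{1-p\omega},\qquad \frac{dw}w=\frac{d\omega}{\omega(1-p\omega)} .$$
So $\psi(n,x)$ is the constant term in $\omega$ of $F_{n,x}/(1-p\omega)$. This function is admissible of type (I), with $l=t-x+1$. Let $\omega_*\in(0,1)$ correspond to $w_*$. The scale $\varepsilon$ in $\log w$ is the scale $(1-p\omega_*)\varepsilon$ in $\log\omega$, which compensates for the factor $1/(1-p\omega)$.

Corollary 8 and (11) now give, for $\delta k\to y$,
$$\varepsilon^{-1}\psi(n-k,x)\to e^{u^3/3-(s+y)u}\mathrm{Ai}(s+y),\qquad
\delta^{-1}\varphi(n-k,x)\to e^{-u^3/3+(s+y)u}\mathrm{Ai}(s+y).$$

For the tails, start from the largest $x$ allowed by $\Omega$. Lowering $n$ by $k\ge0$ and $x$ by $j\ge0$ multiplies the two integrands by
$$(\sigma(w)/v_*)^{-k}(w/w_*)^j\qquad\text{and}\qquad (v/v_*)^k(\sigma(v)/w_*)^{-j}.$$
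These have nonnegative Taylor coefficients in $\omega$ and in $v$ respectively. At the point appearing in (7), both equal $e^{-(\kappa+o(1))(\delta k+\varepsilon j)}$, with $o(1)$ uniform in $j,k$. Since $\kappa$ may be arbitrarily large, for every $\kappa>0$ we have on $\Omega$
$$\varepsilon^{-1}|\psi(n-k,x)|+\delta^{-1}|\varphi(n-k,x)|\le Ce^{-\kappa(s+\delta k)} .$$
So $\varepsilon^{-1}A^{\rm step}$ is a dominated Riemann sum. It satisfies (b) and converges to
$$\frac{e^{u^3/3-su}}{e^{u'^3/3-s'u'}}\int_0^\infty e^{(u'-u)y}\mathrm{Ai}(s+y)\mathrm{Ai}(s'+y)\,dy. \tag{12}$$

**The kernel $Q$.** For $u<u'$, the function $F_{n,x}/F_{n',x'}$ is admissible of type (III). Its limit exponent $H_{u,s}-H_{u',s'}$ has second derivative $2(u'-u)>0$, so every real $\kappa$ is allowed in Corollary 8. Changing $x$ or $x'$ multiplies the function by an integer power of $w/w_*$. Hence (7) gives
$$|Q|\le C\varepsilon e^{-\kappa(s-s')} . \tag{13}$$
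Between levels $i<j$, the choice $\kappa=2i+1\le2j-1$ yields (b).

The limit of $\varepsilon^{-1}Q$ is $\int e^{H_{u,s}-H_{u',s'}}d\zeta/(2\pi i)$. This equals (12) with $\int_{\mathbb R}$ in place of $\int_0^\infty$. To see this, insert (11) for $\mathrm{Ai}(s+y)$ with $u<\kappa<u'$, and integrate over $y$ using (3).

The limit kernel is therefore a conjugate of $K_2$. Since $t\chi(\theta_u)-X_n=t\xi(v_u)-z_n+O(1)$, Theorem 1 and Lemma 6 prove (i).

### 4.4 Alternating data

Now $v_*$ is the fixed point of the decreasing involution $\sigma$ of $(0,1)$. So $w_*=v_*$, $W'=-1$ and $\delta=\varepsilon$. By (8) and (9), at $v_*$,
$$\xi+\theta=\gamma\in(0,1),\qquad (\xi+\theta)'=\xi'(1+W')=0,\qquad (\xi+\theta)''=2b^3 .$$
Hence $t(\xi+\theta)(v_u)=t\gamma+u^2/\varepsilon+O(1)$.

The law of $(X_n+2n)_n$ is invariant under shifts of the labels, so we may take $n_0=t\theta$. Put $\varepsilon_1=2^{-1/3}\varepsilon$ and use the coordinate $s=\varepsilon_1(t\gamma-n-x)$. Then (10) applies with the parameters $2^{2/3}u$ and $2^{1/3}s+2^{4/3}u^2$. It reads
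$$F_{n,x}(w_*e^{-\varepsilon_1\zeta})\to e^{\zeta^3/6-u\zeta^2-s\zeta}.$$
Composing with $\sigma$ replaces $\zeta$ by $-\zeta$ in the limit. So the integrands of $A^{\rm alt}$ and $Q$ have limit exponents
$$\frac{\zeta^3}3+(u'-u)\zeta^2-(s+s')\zeta\qquad\text{and}\qquad (u'-u)\zeta^2-(s-s')\zeta .$$

The integrand of $A^{\rm alt}$ is a positive constant times
$$w^{-x-n'}(1-w)^{n+x'}(1-\nu w)^{t-n-x'}(1-\mu w)^{-t}\rho(w)^t .$$
It is admissible of type (II), since $(n+x')/t\to\gamma\in(0,1)$. Corollary 8 therefore gives $\varepsilon_1^{-1}(A^{\rm alt}-Q)\to K_1$. Here the first integral is evaluated by shifting $\zeta$ by $u'-u$ and using (3), and the second is Gaussian.

Lowering $x$ by $j$ and $x'$ by $j'$ multiplies the integrand of $A^{\rm alt}$ by $(w/w_*)^j(\sigma(w)/w_*)^{-j'}$, which has nonnegative coefficients. So (7) gives $|A^{\rm alt}|\le C\varepsilon_1e^{-\kappa(s+s')}$ on $\Omega$, for every $\kappa>0$. The bound (13) holds as before, with $\varepsilon_1$ in place of $\varepsilon$. Theorem 1 and Lemma 6 prove (ii). ∎

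## 5. Proof of Theorem 3

We return to the unnormalized $F$. Since $\nu\to1$, we may assume $\nu>0$. Put
$$\varepsilon=(tpq)^{-1/2},\qquad \eta=\frac{1-\nu}\varepsilon=\tau\lambda^{-\beta}\to0 .$$
In both cases use the coordinate $s=\varepsilon(pt-x)$ on every level. For the labels in the theorem, $\eta n\to R:=\tau r$.

We have $1/\sigma(w)=1+(1-\nu)w/(1-w)$ and $t\log\rho(e^{\varepsilon\zeta})=pt\varepsilon\zeta+\zeta^2/2+o(1)$. So, locally uniformly in $\zeta\ne0$,
$$\log\sigma(e^{\varepsilon\zeta})=\eta\,(1/\zeta+o(1)),\qquad F_{n,x}(e^{\varepsilon\zeta})\to e^{\zeta^2/2+s\zeta+R/\zeta}. \tag{14}$$

**Bounds.** Fix $\kappa\ge\max(2m+1,2\tau^2)$. Let $\mathcal C$ be the circle $w=e^{\varepsilon(-\kappa+iy)}$, $|y|\le\pi/\varepsilon$. On $\mathcal C$ we have $|1/\sigma(w)-1|\le\eta/\kappa$. Hence $|\log\sigma(w)|\le2\eta/\kappa$ for small $\eta$, and $\sigma(w)^n$ is bounded. Also $|\rho(w)|^2=\rho(|w|)^2-2pq|w|(1-\cos\varepsilon y)$. Therefore, for all $x$ and $x'$,
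$$|F_{n,x}(w)|\le Ce^{-\kappa s-cy^2}\ \text{ on }\mathcal C,\qquad
|\rho(e^{\varepsilon\zeta'})^{-t}e^{\varepsilon\zeta'x'}|\le Ce^{|s'|}\ \text{ for }|\zeta'|\le1. \tag{15}$$

**The kernel $Q$.** Let $n<n'$. Then $Q$ is the coefficient of $w^{x-x'}$ in $\sigma(w)^{n-n'}$. It is $0$ for $x<x'$ and $1$ for $x=x'$, which gives the term $\Delta$ of Lemma 6. For $x>x'$ there is no residue at infinity, so $Q$ is minus the residue at $w=1$:
$$Q=-\varepsilon\oint_{|\zeta|=1}\sigma(e^{\varepsilon\zeta})^{n-n'}e^{-(s'-s)\zeta}\frac{d\zeta}{2\pi i}.$$
By (14) and the substitution $\zeta\mapsto-\zeta$, we get $\varepsilon^{-1}(Q-\Delta)\to B_{R'-R}(s'-s)$ for $s\ne s'$. This kernel is bounded by $C\,\mathbf 1_{s'>s}\,e^{s'-s}\le Ce^{(2i+1)(s'-s)}$, so it satisfies (b).

**Step data.** In (2) put $u=\sigma(w)$ and $v=\sigma(w')$. This gives
$$A^{\rm step}=\oint_{\Gamma_0}\frac{dw}{2\pi i\,w}\oint_{\Gamma_1}\frac{dw'}{2\pi i}\,\frac{F_{n,x}(w)}{F_{n',x'}(w')}\Big(\frac1{w-w'}-\frac\nu{1-\nu w'}\Big).$$
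There is no pole at $w'=1/\nu$, because $n'\ge1$. So we may take $w=e^{\varepsilon\zeta}\in\mathcal C$ and $w'=e^{\varepsilon\zeta'}$ with $|\zeta'|=1$. On these contours, $\varepsilon$ times the bracket is bounded and tends to
$$\frac1{\zeta-\zeta'}+\frac1{\zeta'}=\frac{\zeta}{\zeta'(\zeta-\zeta')} .$$
By (14) and (15), $\varepsilon^{-1}|A^{\rm step}|\le Ce^{-\kappa s+|s'|}$, which implies (b). By dominated convergence, $\varepsilon^{-1}A^{\rm step}$ tends to the double integral in $J(R,s;R',s')$. Theorem 1 and Lemma 6 give the convergence of distribution functions in (i).

**Alternating data.** Now $\eta=\tau^2\varepsilon$. Compute $A^{\rm alt}$ by integrating over $\mathcal C$. There $\sigma(w)=e^{\varepsilon\zeta'}$, with $|\zeta'|\le2\tau^2/\kappa\le1$ and $\zeta'\to\tau^2/\zeta$. Moreover
$$\frac1{F_{n',x'}(\sigma(w))}=w^{-n'}\rho(e^{\varepsilon\zeta'})^{-t}e^{\varepsilon\zeta'x'},$$
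and $w^{-n'}$ is bounded. So (15) bounds the integrand by $Ce^{-\kappa s+|s'|-cy^2}$. This gives (b). With (14) it also gives
$$\varepsilon^{-1}A^{\rm alt}\to\int_{\Re\zeta=-\kappa}\exp\Big(\frac{\zeta^2}2+s\zeta+\frac R\zeta-\frac{\tau^4}{2\zeta^2}-\frac{\tau^2s'}\zeta-\frac{R'\zeta}{\tau^2}\Big)\frac{d\zeta}{2\pi i}.$$
So Lemma 6 applies.

Put $\tilde r=r/\tau=\lim\varepsilon n$. Then $R=\tau^2\tilde r$, and the variable in (ii) is asymptotically $\tilde s=s-\tilde r$. Substitute $\zeta\mapsto\tau\zeta$ and move the vertical line within the left half-plane. The limit kernel, including the part from $Q$, becomes exactly $J^\tau(\tilde r,\tilde s;\tilde r',\tilde s')$. This gives the convergence of distribution functions in (ii).

**The limits are probability distributions.** Given the past, each particle jumps with probability at most $p$. Its displacement is therefore stochastically dominated by a $\mathrm{Binomial}(t,p)$ variable, so the rescaled variables are tight from below. For $m=1$, (b) and Hadamard's inequality show that $\det(1-K)_\Omega\to1$ as $a_1\to\infty$, uniformly in $\varepsilon$. So they are also tight from above.

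The limits are thus consistent finite-dimensional distributions, and they define $\mathcal X$ and $\mathcal X^\tau$. ∎

## References

- **[BFP]** A. Borodin, P. L. Ferrari, M. Prähofer, *Fluctuations in the discrete TASEP with periodic initial configurations and the Airy₁ process*, Int. Math. Res. Papers (2007), rpm002.
- **[BFPS]** A. Borodin, P. L. Ferrari, M. Prähofer, T. Sasamoto, *Fluctuation properties of the TASEP with periodic initial configuration*, J. Stat. Phys. 129 (2007), 1055–1080.
- **[BFS]** A. Borodin, P. L. Ferrari, T. Sasamoto, *Large time asymptotics of growth models on space-like paths II: PNG and parallel TASEP*, Comm. Math. Phys. 283 (2008), 417–449.
- **[DP]** A. E. Derbyshev, A. M. Povolotsky, *Nonstationary generalized TASEP in KPZ and jamming regimes*, J. Stat. Phys. (2021), doi:10.1007/s10955-021-02840-z; arXiv:2012.00814.
- **[DPPP]** A. E. Derbyshev, S. S. Poghosyan, A. M. Povolotsky, V. B. Priezzhev, *The totally asymmetric exclusion process with generalized update*, J. Stat. Mech. (2012), P05014.
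- **[KPS]** A. Knizel, L. Petrov, A. Saenz, *Generalizations of TASEP in discrete and continuous inhomogeneous space*, Comm. Math. Phys. 372 (2019), 797–864.
- **[LT]** Z. Liu, T. Tripathi, *A determinant identity for the sum of contour integral matrices*, arXiv:2604.24747 (2026).
- **[MR]** K. Matetski, D. Remenik, *TASEP and generalizations: method for exact solution*, Probab. Theory Related Fields 185 (2023), 615–698.
- **[NQR]** M. Nica, J. Quastel, D. Remenik, *Solution of the Kolmogorov equation for TASEP*, Ann. Probab. 48 (2020); arXiv:1906.01692.
- **[Po]** A. M. Povolotsky, *On the integrability of zero-range chipping models with factorized steady states*, J. Phys. A 46 (2013), 465205.
- **[PS]** M. Prähofer, H. Spohn, *Scale invariance of the PNG droplet and the Airy process*, J. Stat. Phys. 108 (2002), 1071–1106.
- **[Sa]** T. Sasamoto, *Spatial correlations of the 1D KPZ surface on a flat substrate*, J. Phys. A 38 (2005), L549–L556.
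- **[Sc]** G. M. Schütz, *Exact solution of the master equation for the asymmetric exclusion process*, J. Stat. Phys. 88 (1997), 427–445.
- **[Ve]** B. Vető, *Fluctuations around the diagonal in Bernoulli-Exponential first passage percolation*, arXiv:2306.09073.
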